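\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Aff}{\mathbb A}
\newcommand{\mw}{\mathcal W}
\newcommand{\mt}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}

\title{On Boolean functions close to degree one in finite vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Friedgut--Kalai--Naor theorem for the Grassmann scheme $J_q(n,k)$ over every finite field, which solves a problem of Ihringer.
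Suppose that $2\leq k\leq n-2$ and $\max(k,n-k)\geq C\log^4q$, with $C$ an absolute constant.
If a Boolean function has mean square distance $\eps$ from degree one, then, up to complementation, it equals a sum of indicators of points and hyperplanes outside a proportion $q^{C\log^4q}\eps$ of its domain.
Such a theorem was known for $q=2$.

The main step is that all Cameron--Liebler classes are trivial in the same range, for every prime power $q$.
The published threshold comes from iterated Ramsey theorems.
As a consequence, $\PG(r,q)$ has no non-trivial sets with two intersection numbers with respect to lines when $r\geq C\log^4 q$.
\end{abstract}

\section{Introduction}

\subsection{Previous work}

Let $V$ be a vector space of dimension $n$ over $\FF_q$, where $q=p^h$ and $p$ is prime.
Dimensions are vector space dimensions, so points, lines and planes have dimension 1, 2 and 3.
We write $J_q(n,k)$ for the set of $k$-spaces of $V$, and assume that $2\leq k\leq n-2$.
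For a set $X$ of points, a set $\mw$ of hyperplanes and a subspace $U$, put
\[
 \alpha_X(U)=|\{P\in X: P\subseteq U\}|,\qquad \beta_\mw(U)=|\{W\in\mw: U\subseteq W\}|.
\]

\begin{df}
A real function $g$ on $J_q(n,k)$ has \emph{degree one} if there are real \emph{weights} $w(P)$ on the points such that $g(L)=\sum_{P\subseteq L}w(P)$ for all $L$.
A function is \emph{Boolean} if its values are in $\{0,1\}$.
A Boolean function $f$ is \emph{trivial} if $f$ or $1-f$ equals $\alpha_X+\beta_\mw$ with $|X|\leq1$ and $|\mw|\leq 1$.
\end{df}

Trivial functions have degree one.
Boolean functions of degree one are also called Cameron--Liebler classes, after \cite{CL}.
Non-trivial ones exist in $J_q(4,2)$, see \cite{BD}.
Filmus and Ihringer \cite{FI} conjectured that there are none for $n\geq5$, and established this for $q\leq5$, building on work of Drudge, Gavrilyuk, Matkin and Mogilnykh.
For general $q$ one has the following result, of which \cite{Filmus} gives an exposition.

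\begin{thm}[Ihringer \cite{Ihringer}]
There is a number $c_0(k,q)$ such that every Boolean function of degree one on $J_q(n,k)$ is trivial when $\max(k,n-k)\geq c_0(k,q)$.
\end{thm}

The proof applies the Graham--Leeb--Rothschild theorem about $q$ times in succession, so the threshold is enormous.
Ihringer ends his paper with a list of problems.
The first asks for the true threshold, or for better estimates of it.
The second asks for a stability theorem, analogous to that of Friedgut, Kalai and Naor \cite{FKN} for the hypercube.
Filmus, Li and Minzer recently solved the second problem over $\FF_2$.

\begin{thm}[Filmus, Li, Minzer \cite{FLM}]
Let $k$ and $n-k$ be large.
If a Boolean function $f$ on $J_2(n,k)$ is close to a function of degree one, then $f$ or $1-f$ is close to some $\alpha_X+\beta_\mw$.
\end{thm}

We know of no such theorem for $q>2$.
The very recent preprint \cite{Recent} also concerns Boolean functions of low degree on $J_q(n,k)$.
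We do not use it, and have not been able to compare our results with all of its contents.

A special case of the classification problem is older.
A point set that meets every line in one of two numbers of points defines a Boolean function of degree one.
Tallini Scafati \cite{TS} showed for $n\geq4$ that, apart from obvious examples, such a set requires $q$ to be an odd square.
Whether it then exists is open.

\subsection{Main results}

Logarithms are to base 2, and probabilities and expectations are uniform unless stated otherwise.
In Section \ref{Sec:Stability} we solve Ihringer's second problem for all $q$ and all $k$.

\begin{thm}\label{Thm:FKN}
There is an absolute constant $C$ with the following property.
Let $\max(k,n-k)\geq C\log^4q$, let $f$ be a Boolean function on $J_q(n,k)$, and suppose that $\EE(f-g)^2\leq\eps$ for some $g$ of degree one.
Then there are a set $X$ of points and a set $\mw$ of hyperplanes such that $f$ or $1-f$ differs from $\alpha_X+\beta_\mw$ with probability at most $q^{C\log^4q}\,\eps$.
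\end{thm}

As in \cite{FLM}, one cannot ask that $X$ has at most one element: if $\alpha_X$ has a small mean $\mu$, then it is Boolean outside a proportion $\mu^2$ of its domain.
The constant in Theorem \ref{Thm:FKN} comes from the next result, which is proved in Sections \ref{Sec:Equi} and \ref{Sec:Dimension}.

\begin{thm}\label{Thm:Dim}
There is an absolute constant $C$ such that every Boolean function of degree one on $J_q(n,k)$ is trivial when $\max(k,n-k)\geq C\log^4q$.
\end{thm}

No prime powers are excluded, so this also applies to the sets of Tallini Scafati.

\begin{crl}\label{Crl:Two}
There is an absolute constant $C$ such that for $r\geq C\log^4q$, a point set of $\PG(r,q)$ with exactly two intersection numbers with respect to lines is a point, a hyperplane, or the complement of one of these.
\end{crl}

Theorem \ref{Thm:Dim} does not settle the conjecture of Filmus and Ihringer, since it says nothing in dimensions between 5 and $C\log^4q$.

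Parts of our argument parallel the method of Adriaensen, Csajb\'ok and Weiner \cite{ACW}.
They split a function on an affine plane into its components along the directions, use second moments to detect equidistribution, and recover the function from its line sums.
They then reduce the recovery formula modulo $q$, which isolates the fractional parts.
We draw on the splitting (in Lemma \ref{Lm:Heavy}) and the reduction, and the other steps have analogues here.
Second moments show that the weights are nearly equidistributed on the flats of an affine space (Section \ref{Sec:Equi}).
The recovery formula turns an approximate conclusion into an exact one (Section \ref{Sec:Dimension}).
Reduction to fractional parts separates the points from the hyperplanes (Section \ref{Sec:Stability}).

Second moment counts for Cameron--Liebler classes also appear in \cite{GM}.
The $U^3$ argument follows Gowers \cite{Gowers} and Green and Tao \cite{GT}, with a theorem of Sanders \cite{Sanders} as input.
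The plan of deducing stability from an exact classification is taken from \cite{FLM}.

\bigskip

We write $[j]=(q^j-1)/(q-1)$.
For a function $\phi$ on the points, $\phi(U)$ is the sum of $\phi$ over the points of $U$.
Both $a\lesssim b$ and $a=O^*(b)$ mean that $|a|\leq q^{c}b$ for an absolute constant $c$.

We use some standard facts, see \cite[\S9.3]{BCN} and \cite{FI}.
Weights are unique.
The functions of degree one form the sum of the first two eigenspaces of the Grassmann graph, whose eigenvalues are distinct integers.
This space is preserved by duality, which exchanges $k$ with $n-k$, and $\alpha$ with $\beta$.
Averaging a function on the $j$-spaces over the hyperplanes of each $(j+1)$-space divides its variance by at least $q$.
In particular, if $\phi$ is Boolean and $L,L'$ are random adjacent $j$-spaces, then
\begin{equation}\label{Eq:Poincare}
 \Pr[\phi(L)\neq\phi(L')]\geq\Var\phi .
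\end{equation}
Finally, if $A\subset B$ differ in dimension by 2, then the $q+1$ spaces $K$ between them satisfy
\begin{equation}\label{Eq:Pencil}
 \sum_K\phi(K)=\phi(B)+q\,\phi(A)
\end{equation}
for every function $\phi$ on the points.

\section{Equidistribution of the weights}\label{Sec:Equi}

In this section, $f$ is a Boolean function of degree one on $J_q(n,2)$, and $n$ exceeds a suitable absolute constant.
We work with $F=2f-1$, which has values $\pm1$, and denote its weights by $\omega$.
Put $\zeta=\omega(V)/(q[n-2])$.
For a point $P$ and a $j$-space $U$ with $j\geq2$, define
\[
 x(P)=(\omega(P)+\zeta)^2,\qquad y(U)=\omega(U)-q[j-2]\zeta .
\]

\subsection{A quadratic identity}

\begin{lm}\label{Lm:Basic}
\begin{enumerate}
\item We have $|\omega|\leq3$, and any two values of $\omega$ differ by an element of $\frac2q\ZZ$.
\item The number $y(U)^2+q[j-2]x(U)$ depends only on $j=\dim U$.
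\item On the $j$-spaces, $y\lesssim q^j$, $\EE y\lesssim1$ and $\EE y^2\lesssim q^j$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) For a point $P$ in a plane $\pi$,
\[
 q\,\omega(P)=\sum_{P\subset\ell\subset\pi}F(\ell)-\omega(\pi),\qquad (q+1)\,\omega(\pi)=\sum_{\ell\subset\pi}F(\ell).
\]
This gives the bound. For the second claim, take a plane through both points.

(2) Summing $F(\ell)^2=1$ over the lines of $U$ shows that $\omega(U)^2+q[j-2]\sum_{P\subset U}\omega(P)^2$ is the number of these lines.
In the stated expression the terms linear in $\zeta$ cancel.

(3) The first bound follows from (1).
If $\bar\omega$ is the mean weight, then $\EE y=\bar\omega(q+1)q^{j-2}[n-j]/[n-2]$.
Moreover $\Var y\leq[j]\Var\omega$.
\end{proof}

Now regard $y$ as a function on the hyperplanes, that is, on the points of the dual space.
For a dual subspace $L$, let $S_L$ and $T_L$ be the sums of $y$ and of $y^2$ over $L$.
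Put $N=[n-3]$.

\begin{lm}\label{Lm:Line}
There is a number $c\lesssim1$ such that $S_L^2=(1-1/N)T_L+c$ for every dual line $L$.
\end{lm}

\begin{proof}
Let $L$ consist of the hyperplanes through $A$.
By \eqref{Eq:Pencil} and the identity $[n-2]+q[n-4]=(q+1)[n-3]$, we have $S_L=q\,y(A)$.
By Lemma \ref{Lm:Basic}(2) and \eqref{Eq:Pencil}, neither
\[
 S_L^2+q^3[n-4]\,x(A)\qquad\text{nor}\qquad T_L+q^2[n-3]\,x(A)
\]
depends on $L$.
Since $q[n-4]=N-1$, the identity holds for some $c$.
Averaging over $L$ gives $c=q(q+1)\EE\,y(H)y(H')+(q+1)\EE y^2/N$, where $H\neq H'$ are random.
This is $O^*(1)$ by Lemma \ref{Lm:Basic}(3).
\end{proof}

\subsection{At most one hyperplane is heavy}

A large value of $y$ at a dual point forces $y$ to be nearly equidistributed from that direction, in a dual affine plane.
Comparing this direction with the sum over all directions leaves no room for a second large value.

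\begin{lm}\label{Lm:Heavy}
There is an absolute constant $D$ such that at most one hyperplane satisfies $y^2>q^{n+D}$.
\end{lm}

\begin{proof}
Suppose that a dual line $L_0$ has two such points, where $D$ is large.
Write $S=S_{L_0}$ and $T=T_{L_0}$.
Replacing $F$ by $-F$ if necessary, assume $S\geq0$.
Let $t=y(H)$ be the maximum of $y$ on $L_0$, and put $R=T-t^2$.
Then $R>q^{n+D}$.
Since $T/N\lesssim q^n$, Lemma \ref{Lm:Line} gives
\begin{equation}\label{Eq:Gap}
 S^2-t^2\geq R/2,\qquad 0<t<S\leq(q+1)t .
\end{equation}
By averaging, there is a dual plane $\Pi\supset L_0$ for which $\mt=\sum_{\Pi\setminus L_0}y^2\lesssim q^n$.
Put $\Sigma=\sum_{\Pi\setminus L_0}y$.

Let $L$ be one of the $q$ other lines of $\Pi$ through $H$, and write $\sigma_L=S_L-t$ and $\tau_L=T_L-t^2$.
By Lemma \ref{Lm:Line},
\[
 (2t+\sigma_L)\sigma_L=(1-1/N)\tau_L-t^2/N+c .
\]
Now $\sigma_L^2\leq q\mt\leq t^2$ by \eqref{Eq:Gap}, and $t/N\lesssim1$.
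Hence $|\sigma_L|\leq\tau_L/t+O^*(1)$, so $\sum_L\sigma_L^2\leq2\mt^2/t^2+O^*(1)$.
Summing the displayed identity over these $q$ lines, and using $\mt/N\lesssim1$, we get
\begin{equation}\label{Eq:One}
 2t\Sigma\geq\mt-\frac{qt^2}N-\frac{2\mt^2}{t^2}-O^*(1).
\end{equation}

Next, sum Lemma \ref{Lm:Line} over all lines of $\Pi$.
Since $\sum_LS_L^2=S_\Pi^2+qT_\Pi$, this gives $S_\Pi^2=(1-(q+1)/N)T_\Pi+[3]c$.
Subtract the identity for $L_0$, and use $T\geq S^2-c$:
\begin{equation}\label{Eq:All}
 2S\Sigma\leq2S\Sigma+\Sigma^2\leq\mt-\frac{qS^2}N+O^*(1).
\end{equation}
Eliminating $\Sigma$ between \eqref{Eq:One} and \eqref{Eq:All} yields
\[
 t(S-t)\left(\frac{\mt}{tS}+\frac qN\right)\leq\frac{2\mt^2}{t^2}+O^*(1).
\]
By \eqref{Eq:Gap}, the left-hand side is at least $\frac R{2(q+2)}\left(\frac\mt{(q+1)t^2}+\frac qN\right)$.
As $R>q^{n+D}$, $\mt\lesssim q^n$ and $N\leq q^n$, comparing term by term gives a contradiction for large $D$.
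\end{proof}

Fix a hyperplane $H_0$ at which $|y|$ is maximal.
The points outside $H_0$ form an affine space $\Aff$, which we identify with $G=\FF_q^{n-1}$.
The subspaces of $G$ correspond to those of $H_0$.
Let $\bar\omega_\Aff$ be the mean of $\omega$ on $\Aff$, and define $\psi:G\to[-1,1]$ by $\psi=(\omega-\bar\omega_\Aff)/6$.

\begin{prop}\label{Prop:Flat}
There is a function $e\geq0$ on the points of $V$, with $\EE e\lesssim q^{-n/2}$, for which the following holds.
If $Z\subset H_0$ has dimension $i$, where $1\leq i\leq n/4$, and $e(Z)\leq1$, then every coset $Q$ of $Z$ in $\Aff$ satisfies
\[
 \psi(Q)^2\lesssim q^i(1+e(Q)).
\]
\end{prop}

\begin{proof}
Let $\phi$ be obtained from $x$ by adding $y(H_0)^2/(q^{n-1}N)$ at every point of $H_0$.
By Lemma \ref{Lm:Basic}(2), for hyperplanes $H$,
\[
 qN\phi(H)=\text{constant}-y(H)^2\,\mathbf 1_{H\neq H_0}.
\]
The point--hyperplane incidence matrix multiplies variances by $q^{n-2}$.
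So Lemma \ref{Lm:Heavy} gives $q^nN^2\Var\phi\leq q^{n+D}\EE y^2$, whence $\Var\phi\lesssim q^{-n}$.
Put $e=|\phi-\EE\phi|$.

Let $j=i+1$.
A $j$-space $Y\not\subset H_0$ has exactly $[j-1]$ points in $H_0$.
Hence, by Lemma \ref{Lm:Basic}(2), there is a number $c_j$ such that $|y(Y)^2-c_j|\leq q^je(Y)$ for all these $Y$.
They make up at least half of the $j$-spaces.
Averaging gives $c_j\lesssim q^j+q^{2j-n/2}\lesssim q^j$.
For the projective closure $Y=Q\cup Z$ of $Q$ we conclude that $y(Y)^2\lesssim q^i(1+e(Q))$.

Finally, $6\psi(Q)-y(Y)$ is the same for all cosets of $Z$, and $\psi$ has mean zero.
So $6\psi(Q)$ is $y(Y)$ minus the mean of $y$ over the closures of the cosets.
That mean is $O^*(q^{i/2})$, because the mean of $e(Q)$ over the cosets is $O^*(q^{i-n/2})$.
\end{proof}

\section{Classification in polylogarithmic dimension}\label{Sec:Dimension}

We keep the notation of Section \ref{Sec:Equi}.
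For $u\in G$ and an additive character $\chi$ of $G$, put
\[
 \Phi(u,\chi)=\big|\EE_{a\in G}\,\psi(a)\psi(a+u)\chi(a)\big|^2 .
\]
The Gowers norm of $\psi$ is given by $\|\psi\|_{U^3}^8=|G|^{-1}\sum\Phi^2$.
We show that this norm is large if $\psi$ is far from zero, and then that Proposition \ref{Prop:Flat} forces it to be small.

\subsection{Two estimates for the Gowers norm}

We use the generalised von Neumann inequality, see \cite{Gowers,GT}.
Given at most four pairwise independent linear forms $L_i$ in two variables over $\FF_q$, and functions $f_i:G\to[-1,1]$, it states that $|\EE_{a,d}\prod_if_i(L_i(a,d))|\leq\min_i\|f_i\|_{U^3}$.

\begin{lm}\label{Lm:Lower}
We have $(\EE\psi^2)^2\lesssim\|\psi\|_{U^3}+q^{-n}$.
\end{lm}

\begin{proof}
For $a,d\in G$ and $t\in\FF_q$, write $\psi_t=\psi(a+td)$.
If $d\neq0$, the value of $F$ on the line through $a$ with direction $d$ is $6\sum_t\psi_t+\kappa(d)$, where $\kappa(d)=q\bar\omega_\Aff+\omega(\langle d\rangle)\lesssim1$.
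Put $\kappa(0)=0$.
Since $F^2=1$,
\[
 \EE_{a,d}\ \psi_0\psi_1\Big(\big(6\textstyle\sum_t\psi_t+\kappa(d)\big)^2-1\Big)\lesssim q^{-n},
\]
with only $d=0$ contributing.
On expanding, we find the term $72\psi_0^2\psi_1^2$, whose mean is $72(\EE\psi^2)^2$.
Each of the $O(q^2)$ other terms involves at most four of the forms $a+td$ and $d$, and contains some $\psi_t$ to the first power.
So its mean is $O^*(\|\psi\|_{U^3})$.
\end{proof}

\begin{thm}[Sanders {\cite[Theorem 1.4]{Sanders}}]\label{Thm:Sanders}
Let $\Gamma$ be a non-empty subset of a finite vector space over $\FF_p$ with $|\Gamma+\Gamma|\leq K|\Gamma|$.
Then $\Gamma$ is covered by at most $p^r$ cosets of a subgroup of order at most $p^r|\Gamma|$, where $r=O(\log^4(2K))$ and the implied constant is absolute.
\end{thm}

Sanders covers $\Gamma$, in any abelian group, by $e^r$ translates of a convex coset progression of dimension at most $r$ and size at most $e^r|\Gamma|$, with exponent $3+o(1)$ in place of 4.
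In exponent $p$, the subgroup generated by the progression is at most $p^r$ times larger, which gives the form above.

\begin{lm}\label{Lm:Upper}
For every $c_1>0$ there is a constant $C$ such that $\|\psi\|_{U^3}^8<q^{-c_1}$ whenever $n\geq C\log^4q$.
\end{lm}

\begin{proof}
Suppose that $\delta=\|\psi\|_{U^3}^8\geq q^{-c_1}$.
Implied constants in this proof may depend on $c_1$.
By Parseval's identity, $\sum_\chi\Phi(u,\chi)\leq1$ for every $u$.
Expanding the definition gives
\begin{equation}\label{Eq:Selfdual}
 \sum_{u,\chi}\Phi(u,\chi)\,\chi(u')\overline{\chi'(u)}=|G|\,\Phi(u',\chi').
\end{equation}
In particular $\Phi$ is positive definite on $G\times\widehat G$.

\emph{Step 1: a subgroup on which $\Phi$ is large.}
Let $\Gamma$ be the set where $\Phi\geq\delta/2$.
Then $\sum_\Gamma\Phi\geq\delta|G|/2$ and $\delta|G|/2\leq|\Gamma|\leq2|G|/\delta$.
Let $\mathcal E$ be the number of additive quadruples in $\Gamma$, and let $\widehat{\mathbf 1}_\Gamma$ be the transform of $\mathbf 1_\Gamma$ with the kernel in \eqref{Eq:Selfdual}.
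By H\"older's inequality,
\[
 \sum_\Gamma\Phi=\frac1{|G|}\sum\Phi\,\widehat{\mathbf 1}_\Gamma\leq\frac1{|G|}\,|G|^{3/4}\,(|G|^2\mathcal E)^{1/4}.
\]
So $\mathcal E\geq(\delta/2)^4|G|^3$.
By the Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TV}, $\Gamma$ has a subset of size at least $q^{-O(1)}|G|$ with doubling constant $q^{O(1)}$.
Theorem \ref{Thm:Sanders} now gives $r=O(\log^4q)$ and a subgroup $\Lambda$ of order at most $p^r|G|$, such that the sum of $\Phi$ over some coset of $\Lambda$ is at least $p^{-r}|G|$.

By positive definiteness, the sum over $\Lambda$ itself is at least as large, and the mean of $\Phi$ does not decrease when we pass to a subgroup.
Therefore
\begin{equation}\label{Eq:Large}
 \EE_{\Lambda'}\Phi\geq p^{-2r}\qquad\text{for every subgroup }\Lambda'\leq\Lambda .
\end{equation}
Also, the projection of $\Lambda$ to $G$ has index at most $p^r$.
It is defined by at most $r$ equations $\Tr\xi(u)=0$, with $\xi$ linear over $\FF_q$.
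So it contains an $\FF_q$-subspace $Z_0$ of codimension at most $r$.
Choose an additive map $u\mapsto\chi_u$ on $Z_0$ with $(u,\chi_u)\in\Lambda$.

\emph{Step 2: an isotropic subspace.}
If $C$ is large, then $r\leq n/8$.
The mean of $e$ on the points of $Z_0$ is $O^*(q^{r-n/2})$.
Hence a random subspace $Z_1\subset Z_0$ of dimension $\lfloor n/4\rfloor$ has $\EE\,e(Z_1)\lesssim q^{-n/8}$, and we can fix one with $e(Z_1)\leq1$.

Put $i=\lfloor n/(16h)\rfloor$; we may assume $i\geq2$.
We claim that $Z_1$ has an $i$-dimensional subspace $Z$ with $\chi_u(u')=1$ for all $u,u'\in Z$.
Suppose that we have such a subspace of dimension $i'<i$, and want to add a vector from a complement of it in $Z_1$.
Over $\FF_p$, this imposes $2h^2i'$ linear and $h^2$ quadratic homogeneous equations on $h(\lfloor n/4\rfloor-i')$ unknowns.
The sum of the degrees is at most $2h^2i$, which is less than the number of unknowns.
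The Chevalley--Warning theorem provides a non-zero solution, and the claim follows by induction.

\emph{Step 3: the contradiction.}
For $u\in Z$, the character $\chi_u$ is constant on each coset $Q$ of $Z$.
Writing $\widehat\psi_Q$ for the normalised Fourier transform of $\psi$ on $Q$, we get
\[
 \EE_{u\in Z}\Phi(u,\chi_u)\leq\EE_Q\EE_{u\in Z}\big|\EE_{a\in Q}\psi(a)\psi(a+u)\big|^2=\EE_Q\sum|\widehat\psi_Q|^4\leq\EE_Q\max|\widehat\psi_Q|^2 .
\]
Every character of $Z$ is constant on the cosets of some hyperplane $Z'$ of $Z$, and $e(Z')\leq1$.
Applying Proposition \ref{Prop:Flat} to the $q$ cosets of $Z'$ in $Q$ gives $\max|\widehat\psi_Q|^2\lesssim q^{-i}(1+e(Q))$.
Together with \eqref{Eq:Large}, this yields $p^{-2r}\lesssim q^{-i}\lesssim p^{-n/16}$.
Thus $n\leq32r+O(h)=O(\log^4q)$, which is false for large $C$.
\end{proof}

\subsection{From almost constant weights to trivial functions}

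Say that a trivial function on $k$-spaces is of the \emph{first kind} if it is one of
\[
 0,\qquad\alpha_{\{P\}},\qquad1-\beta_{\{W\}},\qquad1-\beta_{\{W\}}-\alpha_{\{P\}}\quad(P\not\subset W).
\]
In the first two cases the weights are 0, except for a weight 1 at $P$.
In the last two they are 0 on $W$ and $q^{1-k}$ elsewhere, except for a weight $q^{1-k}-1$ at $P$.
The other trivial functions are the complements of these.
Complementation replaces $w$ by $1/[k]-w$.
So all weights lie in $q^{1-k}\ZZ$ for the first kind, and none do otherwise.

\bigskip
\noindent{\bf Theorem \ref{Thm:Dim}.}
{\it There is an absolute constant $C$ such that every Boolean function of degree one on $J_q(n,k)$ is trivial when $\max(k,n-k)\geq C\log^4q$.}

\begin{proof}
First let $k=2$, and let $w$ be the weight function of $f$.
By Lemmas \ref{Lm:Lower} and \ref{Lm:Upper}, $\EE\psi^2<q^{-12}$ for large $C$.
By Lemma \ref{Lm:Basic}(1), at most one value of $\psi$ has absolute value less than $1/(6q)$.
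Hence $w$ has a constant value $w_1$ on $\Aff\setminus E$, for some set $E$ with $|E|<q^{n-5}$.

Each point $P$ of $H_0$ is the direction of an affine line missing $E$, so $w(P)+qw_1\in\{0,1\}$.
Thus $w$ has at most two values on $H_0$, and they differ by 1.
Let $M$ be the set where the less frequent one is taken, and let $\nu\leq\frac12$ be its density in $H_0$.
On the lines of $H_0$, the number $|\ell\cap M|$ takes at most two consecutive values.
Its variance is therefore
\[
 (q+1)\nu(1-\nu)\big(1-1/[n-2]\big)\leq\tfrac14 .
\]
This gives $(q+1)\nu<1$, so some line of $H_0$ misses $M$.
Then no line contains two points of $M$, that is, $|M|\leq1$.

Write $w=w_0+z$, where $w_0$ is constant on $H_0$ and on $\Aff$, and $z$ is supported on $E\cup M$.
There are lines missing $E\cup M$ both inside and outside $H_0$, so $w_0$ defines a Boolean function $f_0$.
After complementing if necessary, $f_0$ is $0$ or $\beta_{\{H_0\}}$.
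Every point $P$ is on a line that is not in $H_0$ and has no other point of $E\cup M$.
Hence $z(P)\in\{0,1\}$, and $f=f_0+\alpha_X$ for some $X$.
Since $f$ is Boolean, $|X|\leq1$.

The passage to general $k$ is due to Filmus and Ihringer \cite{FI}; here is a short argument.
By duality we may assume that $k\geq n-k$, and the dual of the case above shows that $f$ is trivial on every $(k+2)$-space.
Any two points lie in such a space.
So, after complementing, all these restrictions are of the first kind.
The points of integer weight then meet every line in 1 or $q+1$ points, so they form $V$ or a hyperplane.
At most one point has weight $1$ or $q^{1-k}-1$, and weight 1 does not occur together with a non-integer weight.
Hence $f$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Crl:Two}]
If the set $S$ has intersection numbers $a<b$, then $(|\ell\cap S|-a)/(b-a)$ is a Boolean function of degree one.
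Its weights take one value on $S$ and another value off $S$.
Now apply Theorem \ref{Thm:Dim} and the list of weights above.
\end{proof}

\section{Stability}\label{Sec:Stability}

We first prove two testing lemmas, for hyperplanes and for the functions $\alpha_X$.
We then show that the fractional and integer parts of the weight sums pass these tests separately.

\subsection{Two local tests}

The first lemma is a variant of the Fourier analysis of linearity testing in \cite{BCHKS}.

\begin{lm}\label{Lm:BLR}
Let $S$ be a set of points in a space of dimension at least 3.
Suppose that all but a proportion $\rho$ of the lines meet $S$ in $1$ or $q+1$ points.
Then $S$ differs from a hyperplane or from the whole space in a proportion $O^*(\rho)$ of the points.
\end{lm}

\begin{proof}
We may assume that $\rho\leq q^{-c}$ for a large constant $c$.
View $S$ as a set of vectors containing 0, with density $\sigma$ and real normalised Fourier coefficients $\widehat S$.
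Then $\sigma\geq0.99/(q+1)$.
For random vectors $u,v$, the probability that $u,v\in S$ and $u+v\notin S$ is at most $\rho$.
Hence $\sum\widehat S^3\geq\sigma^2-\rho$, while $\sum\widehat S^2=\sigma$.
It follows that $\sum\widehat S^2(\sigma-\widehat S)\leq\rho$.
So the coefficients below $0.99\sigma$ have total square mass $O^*(\rho)$.

Index the characters by linear forms $\xi$.
If $\xi\neq0$ and a proportion $\pi$ of $S$ lies in $\ker\xi$, then $\widehat S(\xi)=\sigma(q\pi-1)/(q-1)\leq\sigma\pi$.
Two independent forms with $\widehat S\geq0.99\sigma$ would therefore give $0.98\sigma\leq q^{-2}$, which is false.
So $\mathbf 1_S$ is within $O^*(\rho)$, in mean square, of a function that is constant on a hyperplane and on its complement.
By rounding, $S$ is $O^*(\rho)$-close to the whole space, a hyperplane, or the complement of one of these.
The complements meet every line in $0$ or $q$ points, so the hypothesis excludes them.
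\end{proof}

\begin{lm}\label{Lm:Points}
Let $3\leq j\leq n-3$, and let $a$ be a Boolean function on the subspaces of dimensions $j-1$, $j$ and $j+1$, with mean at most $1/10$ in dimension $j$.
Suppose that
\begin{equation}\label{Eq:Test}
 \sum_{A\subset K\subset L}a(K)=a(L)+q\,a(A)
\end{equation}
for all but a proportion $\rho$ of the pairs $A\subset L$ of dimensions $j-1$ and $j+1$, where $K$ runs over $j$-spaces.
Then there is a set $X$ such that $\Pr[a\neq\alpha_X]\lesssim\rho$ in each of the three dimensions.
\end{lm}

\begin{proof}
Again we may assume that $\rho\leq q^{-c}$ for a large constant $c$.
A \emph{pattern} on a space $Y$ is one of the following functions on its subspaces: the \emph{positive} patterns $0$ and $\alpha_{\{P\}}$ with $P\subset Y$, and the \emph{negative} patterns $1$ and $1-\alpha_{\{P\}}$.
Patterns satisfy \eqref{Eq:Test}, and restrict to patterns of the same sign.
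If $\dim Y\geq3$, two distinct patterns differ on a proportion at least $q^{-3}$ of the hyperplanes of $Y$.

Let $\rho_L$ be the failure rate of \eqref{Eq:Test} for a fixed $L$.
Apply Lemma \ref{Lm:BLR} in the dual of $L$, to $a$ if $a(L)=1$ and to $1-a$ otherwise.
We obtain a pattern $\pi_L$ with $\pi_L(L)=a(L)$ that agrees with $a$ on all but a proportion $O^*(\rho_L)$ of the $j$-spaces of $L$.
By \eqref{Eq:Test}, the same holds for the $(j-1)$-spaces of $L$.

Choose adjacent $(j+1)$-spaces $L,L'$ at random, and put $K=L\cap L'$.
Except with probability $O^*(\rho)$, both $\pi_L$ and $\pi_{L'}$ agree with $a$ on all but a proportion less than $q^{-3}/2$ of the hyperplanes of $K$.
Hence
\begin{equation}\label{Eq:Agree}
 \Pr\big[\pi_L|_K\neq\pi_{L'}|_K\big]\lesssim\rho .
\end{equation}
By \eqref{Eq:Poincare}, one of the two signs has probability $O^*(\rho)$.
It is the negative sign, because negative patterns have mean at least $\frac12$ on the $j$-spaces.

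For a point $P$, let $d_P$ be the proportion of the spaces $L\supset P$ with $\pi_L=\alpha_{\{P\}}$.
If $P\subset K$ and exactly one of $\pi_L,\pi_{L'}$ equals $\alpha_{\{P\}}$, then the event in \eqref{Eq:Agree} occurs.
For given $L,L'$ this happens for at most two points $P$.
Applying \eqref{Eq:Poincare} in each quotient $V/P$ gives $\sum_P\frac{[j]}{[n]}d_P(1-d_P)\lesssim\rho$, and so
\[
 \sum_P\frac{[j+1]}{[n]}\min(d_P,1-d_P)\lesssim\rho .
\]
Put $X=\{P:d_P>\frac12\}$.
The last sum is the expected number of points $P\subset L$ for which exactly one of $\pi_L=\alpha_{\{P\}}$ and $P\in X$ holds.
Thus $\pi_L=\alpha_X|_L$, except with probability $O^*(\rho)$.
\end{proof}

\subsection{Separating points from hyperplanes}

\noindent{\bf Theorem \ref{Thm:FKN}.}
{\it There is an absolute constant $C$ with the following property.
Let $\max(k,n-k)\geq C\log^4q$, let $f$ be a Boolean function on $J_q(n,k)$, and suppose that $\EE(f-g)^2\leq\eps$ for some $g$ of degree one.
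Then there are a set $X$ of points and a set $\mw$ of hyperplanes such that $f$ or $1-f$ differs from $\alpha_X+\beta_\mw$ with probability at most $q^{C\log^4q}\,\eps$.}

\begin{proof}
By duality, assume $k\leq n-k$.
We may take $g$ to be the orthogonal projection of $f$ onto the functions of degree one, so that $\EE g=\EE f=\mu$.
Put $s=\min(k,50)$.
Choose an integer $m\geq100$, with $m=O(\log^4q)$, such that Theorem \ref{Thm:Dim} applies to $J_q(m+s,s)$.
For large $C$ we have $n-k\geq m$.
Call an event \emph{rare} if its probability is at most $q^{O(m)}\eps$.
We may assume that rare events have probability below $q^{-100}$, since otherwise there is nothing to prove.

An \emph{interval} $I$ consists of the $k$-spaces between spaces $A\subset B$ of dimensions $k-s$ and $k+m$.
It is a copy of $J_q(m+s,s)$, on which $g$ has degree one.
Let $M$ be the adjacency matrix of its Grassmann graph, with largest eigenvalues $\theta_0$ and $\theta_1$.
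If $f|_I$ is not trivial, then it does not have degree one, so $(M-\theta_0)(M-\theta_1)f|_I$ is a non-zero integer vector.
As this operator annihilates $g|_I$ and $|I|=q^{O(m)}$, we get $\EE_I(f-g)^2\geq q^{-O(m)}$.
By Markov's inequality, it is rare that $f$ is non-trivial on a random interval.

\bigskip
\noindent\emph{Case 1: $k\geq50$.}
A trivial function on an interval has mean within $2q^{-50}$ of 0 or 1.
A random adjacent pair in a random interval is a random adjacent pair of $J_q(n,k)$.
So \eqref{Eq:Poincare} gives $\mu(1-\mu)\leq5q^{-50}$, and after complementing, $\mu\leq q^{-46}$.

Write $g=\mu+\gamma$, where $\gamma$ has weights of sum zero.
As usual, $\gamma(U)$ denotes the sum of these weights over $U$.
Let $j\in\{k-3,k-2,k-1\}$.
We claim that, except for a rare set of $j$-spaces $U$,
\begin{equation}\label{Eq:Values}
 \big|\gamma(U)-a(U)-q^{j-k}b(U)\big|\leq q^{-40}\quad\text{for some }(a(U),b(U))\in\{(0,0),(1,0),(0,1)\}.
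\end{equation}

Suppose that a random $k$-space $L$ has a distribution invariant under the stabiliser of $U$.
Then $\EE\gamma(L)=\lambda\gamma(U)$, where $\lambda=\Pr[P\subset L]-\Pr[P'\subset L]$ for points $P\subset U$ and $P'\not\subset U$.
We use two such distributions.
In both, $L$ is uniform when $U$ is, so by Jensen's inequality $|\EE(f-g)(L)|\leq q^{-50}$ outside a rare set of $U$.

First take $L$ uniform among the spaces through $U$, and let $\mu(U)$ be the mean of $f$ on these.
Here $1-q^{-m}\leq\lambda\leq1$.
So, except rarely, $|\gamma(U)|\leq2$ and $|\gamma(U)-\mu(U)|\leq q^{-45}$.

Next take a random interval $I$ with $A\subset U\subset B$, and a random $L\in I$.
Here $|\lambda|\leq q^{-47}+q^{-m}$, so except rarely $\EE f(L)<1/10$.
For all $U$ outside a rare set, the following three events concerning $I$ then have the stated probabilities.
\begin{itemize}
\item The mean of $f$ on $I$ is at least $\frac12$: probability at most $\frac15$.
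\item The function $f|_I$ is not trivial: probability at most $\frac14$.
\item The mean of $f$ on the spaces between $U$ and $B$ differs from $\mu(U)$ by more than $2q^{-m/2}$: probability at most $\frac14$.
\end{itemize}
The last bound is Chebyshev's inequality, since averaging over $m$ further dimensions in $V/U$ leaves a variance of at most $q^{-m}$.
Choose $I$ avoiding all three events.
Then $f|_I$ is the sum of the indicators of at most one point and at most one hyperplane of $B/A$.
Its mean between $U$ and $B$ is 1 if the point is in $U/A$.
Otherwise this mean is within $2q^{-m}$ of $q^{j-k}$ or of 0, according to whether the hyperplane contains $U/A$ or not.
This proves \eqref{Eq:Values}.

Put $a=b=0$ on the exceptional spaces.
In dimension $k-2$ we have $q^{-2}(a+b)\leq\mu(U)+q^{-39}$, so $a$ and $b$ have mean below $1/10$ there.
Now take a random pair $A'\subset L'$ of dimensions $k-3$ and $k-1$, and let $K$ run over the spaces between them.
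Except rarely, \eqref{Eq:Values} holds for all of these spaces, and \eqref{Eq:Pencil} gives
\[
 \sum_Ka(K)+\frac1{q^2}\sum_Kb(K)=a(L')+q\,a(A')+\frac{q\,b(L')+b(A')}{q^2}.
\]
Equality holds because both sides are in $q^{-2}\ZZ$ and differ by less than $q^{-2}$.
The two numerators lie between 0 and $q+1<q^2$.
Reducing modulo 1, we obtain
\[
 \sum_Kb(K)=q\,b(L')+b(A'),\qquad\sum_Ka(K)=a(L')+q\,a(A').
\]
The second relation is \eqref{Eq:Test}, and the first is its dual.
By Lemma \ref{Lm:Points} and its dual, there are $X$ and $\mw$ such that, except rarely, $a=\alpha_X$ and $b=\beta_\mw$ in all three dimensions.

Finally, take a random $k$-space $L$ and a random $(k-2)$-space $A'\subset L$, and let $K$ run over the spaces between them.
By \eqref{Eq:Pencil} and \eqref{Eq:Values}, except rarely, $\gamma(L)$ is within $q^{-30}$ of
\[
 \sum_K\Big(\alpha_X(K)+\frac{\beta_\mw(K)}q\Big)-q\Big(\alpha_X(A')+\frac{\beta_\mw(A')}{q^2}\Big)=\alpha_X(L)+\beta_\mw(L).
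\]
Also $|f(L)-\gamma(L)|\leq\frac14$ except rarely.
Two integers this close are equal, which proves the theorem in this case.

\bigskip
\noindent\emph{Case 2: $k<50$.}
Now $A=0$, so an interval consists of all $k$-spaces of $B$.
The weights of trivial functions are multiples of $1/(q^{k-1}[k])$.
Round each weight of $g$ to the nearest such multiple, and call the result $w$.
The incidence matrix of points and $k$-spaces of $B$ has smallest singular value at least 1.
So by Markov's inequality, except rarely, $f|_B$ is trivial and its weight function is exactly $w|_B$.

It follows that it is rare for exactly one of two random points to have its weight in $q^{1-k}\ZZ$.
Hence, after complementing, $f|_B$ is of the first kind except rarely.
Let $S$ be the set of points of integer weight.
Outside a rare set of lines, each line meets $S$ in 1 or $q+1$ points.
By Lemma \ref{Lm:BLR}, $S$ differs from $V$ or from a hyperplane $W$ in a rare set of points.
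Since $B$ has $q^{O(m)}$ points, it avoids any given rare set of points, except rarely.

In the first case, except rarely, $f=\alpha_X$ on $B$, where $X$ is the set of points of weight 1.

In the second case, the points of weight 1 are rare.
Indeed, at least half of the spaces $B$ through a given point are not contained in $W$.
Except rarely, such a $B$ contains a point of non-integer weight, and so no point of weight 1.
Let $X$ be the set of points of weight $q^{1-k}-1$.
By the list of weights of the first kind, $1-f=\alpha_X+\beta_{\{W\}}$ on $B$, except rarely.
\end{proof}

\section*{Use of artificial intelligence}

This paper, including its proofs, was written by an AI model.

\end{document}
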